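\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\title{Homological mirror symmetry for torus fibers and Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cO}{{\mathscr O}}
\newcommand{\tw}{{\mathsf{tw}}}
\newcommand{\can}{{\mathsf{can}}}
\newcommand{\hol}{{\mathsf{hol}}}
\newcommand{\Fuk}{\mathsf{Fuk}}
\newcommand{\interior}{{\mathsf{int}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{{\overline{\partial}}}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ba}{{\mathbf a}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Lie}{Lie}
\renewcommand{\phi}{\varphi}
\newcommand{\remark}{\medskip\noindent\textbf{Remark: }}
\newcommand{\proof}{\noindent\textbf{Proof. }}
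\newcommand{\done}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tu's theorem that the local mirror functor of a Lagrangian torus fibration is a quasi-equivalence onto its image. Evaluation on the unit is a left inverse to the functor on morphism complexes. Its kernel consists of ordinary differential forms on the mirror, and we contract it using Cartan's formula for the radial vector field and a geometric series. No $\db$-equation is solved, and neither spectral sequences nor Koszul duality theory is used. As an application we recover the toric case, and we determine which matrix factorizations are split generated by the fibers of a toric Fano manifold.
\end{abstract}

\section{Introduction}

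\paragraph{Background and earlier proofs.} Homological mirror symmetry~\cite{Kont}, combined with the picture of Strominger, Yau and Zaslow~\cite{SYZ}, predicts that a Lagrangian torus fiber with a flat connection behaves like a point of the mirror. J.~Tu~\cite{Tu} turned this into a theorem over a small open set $U$ in the smooth part of the base, with all holomorphic disks taken into account. He constructed $A_\infty$ functors
\[ \Fuk^\pi(M)\stackrel{P}{\longrightarrow}\tw(\cO^{\omega,\can})\stackrel{\Phi^\tau}{\longrightarrow}\tw(\cO^\hol) \]
leading from the Fukaya category of fibers to twisted complexes over a curved Dolbeault algebra of $TU$. His main result~\cite[Theorems 1.4 and 4.6]{Tu} says that the composition is a quasi-equivalence onto its image.

The original proof has four ingredients. Homological perturbation shows that $P$ is fully faithful. Exactness of the Dolbeault complex of $TU$ replaces smooth forms by holomorphic functions. The spectral sequence of the energy filtration removes the disks. Classical Koszul duality settles what is left.

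Later work concerns algebraic or formal versions of the functor, where no Dolbeault complex is present. Cho, Hong and Lau~\cite{CHL1,CHL3} proved that their localized mirror functor is injective on the Floer cohomology of the reference Lagrangian. Smith~\cite{Smith} proved that it is a quasi-isomorphism for monotone tori, using a spectral sequence and a minimal model for the endomorphisms of a Koszul matrix factorization. Hong, Lau and Tan~\cite{HLT} treat unobstructed $\Z$-graded Lagrangians by Koszul duality for a completed cobar construction.

We prove Tu's theorem in its original generality. One application of Cartan's formula replaces both Dolbeault exactness and Koszul duality, a geometric series replaces the spectral sequence, and the intermediate category plays no role.

\paragraph{An example in dimension one.} Suppose that there are no disks, and let $X\subset\C$ be a convex neighborhood of $0$. The mirror of a fiber is the Koszul complex of the function $z$. In the Dolbeault model its dual is the space of all smooth forms on $X$, with differential $\delta=\db+\iota_{z\partial_z}$. An even cocycle has the form $f+u\,d\bar z\wedge dz$ with $f_{\bar z}=zu$, and we want it to be exact when $f(0)=0$.

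The usual argument solves a $\db$-equation to remove $u$ and then divides a holomorphic function by $z$. But the fundamental theorem of calculus already gives
\[ f(z)=\int_0^1\big(zf_z(tz)+\bar z f_{\bar z}(tz)\big)\,dt=zg(z),\qquad g(z):=\int_0^1\big(f_z(tz)+t\bar z\,u(tz)\big)\,dt. \]
Hence $u=g_{\bar z}$, and the cocycle equals $\delta(g\,dz)$.

\paragraph{From the example to the theorem.} The general proof has three steps.
\begin{itemize}
\item[I.] After rescaling the Novikov variables, the Floer complex of two branes is the fiber of one mirror object at the point labelled by the other brane.
\item[II.] Evaluating a morphism on the unit at that point is a left inverse to the functor.
\item[III.] The kernel of this evaluation is a deformation of a complex like the one in the example. Radial integration contracts the undeformed complex, and a geometric series corrects the contraction.
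\end{itemize}
The left inverse in step II is due to Cho, Hong and Lau~\cite{CHL1,CHL3}. That a Koszul factorization computes fibers is known for local rings from Dyckerhoff~\cite[Section 4]{Dyck}. The operator $\db+\iota_E$ of a holomorphic vector field $E$ goes back to Carrell and Lieberman~\cite{CL}. Our contraction of it combines the radial integral of the Poincar\'e lemma with the standard device of equivariant localization~\cite{BV}, and the geometric series is the most elementary case of homological perturbation. What we add is the observation that these tools suffice for the whole theorem. The paper is organized as follows.

\paragraph{Section~\ref{sec:functor}.} We state the input from Floer theory, recall the definition of the functor, and carry out step I. No result proved in~\cite{Tu} is used.

\paragraph{Section~\ref{sec:proof}.} We carry out steps II and III, which prove the main theorem.

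\begin{theorem}[Tu]\label{thm:main}
In the setting of~\cite{Tu}, recalled in Section~\ref{sec:functor}, the $A_\infty$ functor
\[\Psi=\Phi^\tau\circ P:\Fuk^\pi(M)\to\tw(\cO^\hol)\]
is a quasi-equivalence onto its image. That is, $\Psi_1$ is a quasi-isomorphism on every morphism complex.
\end{theorem}

\noindent Nothing is assumed about Maslov indices, the critical points of the potential, or the shape of $U$. We do not treat the infinite rank variant for the dual torus bundle stated in~\cite[Section 5]{Tu}.

\paragraph{Section~\ref{sec:toric}.} We apply the argument to toric manifolds.

\begin{theorem}\label{thm:toric}
Let $M$ be a compact toric symplectic manifold with polytope $\Delta$. Then Theorem~\ref{thm:main} holds with $U=\Delta^\interior$. If $M$ is Fano, it also holds over $\C$ after setting $T=e^{-1}$. In that case a matrix factorization $F$ on $T\Delta^\interior$ is split generated by the image of $\Psi$ if and only if $H^*\End(F)$ is finite dimensional.
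\end{theorem}

\noindent In~\cite[Theorem 1.6]{Tu} split generation is asserted, in dimension at most two, without a finiteness condition. We show that the condition cannot be dropped, even for $\C P^1$. For algebraic matrix factorizations, generation in all dimensions is due to Cho, Hong and Lau~\cite{CHL2}.

\paragraph{Appendix~\ref{app:signs}.} We fix signs and check that $\Psi$ satisfies the $A_\infty$ functor equations.

\paragraph{Notation.}
\begin{itemize}
\item $L$ is the fiber over a base point of $U$, $V=H^1(L,\C)\cong\C^n$, and $A=H^*(L,\C)=\bigwedge V$.
\item Action coordinates $x$ identify $U$ with an open subset of $H^1(L,\R)$, the base point being $0$. Thus $X:=TU$ is the open set of points $z=x+\sqrt{-1}y\in V$ with $x\in U$.
\item $|a|$ is the degree of $a$, and $\|a\|=|a|-1$. Brackets are graded commutators.
\item A \emph{contraction} of a complex with differential $D$ is an operator $h$ with $Dh+hD=1$.
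\item Theorem numbers in~\cite{Tu} refer to the arXiv text.
\end{itemize}

\section{The mirror functor in a flat frame}\label{sec:functor}

\paragraph{Input from Floer theory.} Let $G\subset H_2(M,L)$ be the monoid generated by the classes of stable holomorphic disks. Its nonzero elements have positive area, and only finitely many have area below a given bound. For a vector space $C$, let $C[[T]]$ be the space of formal sums $\sum_{\beta\in G}c_\beta T^\beta$. The Novikov ring of~\cite{Tu} is $\Lambda^\pi=\C[[T]]$.

The construction of Fukaya~\cite{Fukaya}, based on~\cite{FOOO}, gives maps $m_{k,\beta}:A^{\otimes k}\to A$ of degree $2-k-\mu(\beta)$, where $\mu$ is the Maslov index. For small $U$ they are the same for all fibers. They have the following properties.
\begin{itemize}
\item[(F1)] The operations $m_k=\sum_\beta m_{k,\beta}T^\beta$ form a curved $A_\infty$ structure.
\item[(F2)] We have $m_{2,0}(a,a')=(-1)^{|a|}a\wedge a'$, and $m_{k,0}=0$ for $k\neq2$. If $(k,\beta)\neq(2,0)$, then $m_{k,\beta}$ vanishes whenever an input is $\bone$.
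\item[(F3)] For $b\in V$ the divisor equation holds~\cite[Section 13]{Fukaya}:
\[\sum_{l_0+\dots+l_k=l}m_{k+l,\beta}(b^{\otimes l_0},a_1,\dots,a_k,b^{\otimes l_k})=\frac{\langle\partial\beta,b\rangle^l}{l!}\,m_{k,\beta}(a_1,\dots,a_k).\]
\end{itemize}
For $b_0,\dots,b_k\in V$ put
\[ m_{k,\beta}^{b_0,\dots,b_k}(a_1,\dots,a_k)=\sum_{l_0,\dots,l_k\geq0}m_{k+l_0+\dots+l_k,\beta}(b_0^{\otimes l_0},a_1,b_1^{\otimes l_1},\dots,a_k,b_k^{\otimes l_k}).\]
We keep the two standing assumptions of~\cite{Tu}.
\begin{itemize}
\item[(A1)] Weak unobstructedness: $m_{0,\beta}=n_\beta\bone$ with $n_\beta\in\C$.
\item[(A2)] For each $\beta$ the power series above converge to entire functions of $b_0,\dots,b_k$.
\end{itemize}
Convergence is needed to define the categories and the functor at all; in~\cite[Appendix A]{Tu} it is taken from~\cite{Fukaya}. Applying (F3) with the copies of the $b_j$ counted among the inputs, we get
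\begin{equation}\label{eq:shift}
m_{k,\beta}^{b_0+b,\dots,b_k+b}=e^{\langle\partial\beta,b\rangle}\,m_{k,\beta}^{b_0,\dots,b_k}.
\end{equation}

\paragraph{The definitions of~\cite{Tu}.} An object of $\Fuk^\pi(M)$ is a fiber $L_p$, $p\in U$, together with a purely imaginary class $\alpha\in V$. Its potential is the coefficient of $\bone$ in $\sum_\beta m_{0,\beta}^{\alpha}T^\beta$. Between objects on the same fiber with the same potential, the morphism spaces are $A[[T]]$, with operations $\sum_\beta m_{k,\beta}^{\alpha_0,\dots,\alpha_k}T^\beta$. All other morphism spaces are zero.

The Novikov variables vary over $U$ according to $\nabla T^\beta=-\langle\partial\beta,dx\rangle T^\beta$. Put $\tau=-\sqrt{-1}y$. The algebra $\cO^\hol$ consists of series in $T$ whose coefficients are forms in the $dx_i$ depending smoothly on $(x,y)$. Its differential is $\sum_i dx_i\,(\nabla_{x_i}+\sqrt{-1}\partial_{y_i})$. Its curvature is $-W$, where $W\bone=\sum_\beta m_{0,\beta}^\tau T^\beta$.

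The functor $P$ attaches to $(L_p,\alpha)$ the element $\theta=x-p+\alpha$, and it extends a morphism from the point $p$ to a $\nabla$-flat section. The functor $\Phi^\tau$ then produces the module $\cO^\hol\otimes A$, with differential twisted by $\sum_\beta m_{1,\beta}^{\tau,\theta}T^\beta$. It sends morphisms $a_1,\dots,a_k$ to the operator
\[v\mapsto\pm\sum_\beta m_{k+1,\beta}^{\tau,\theta_0,\dots,\theta_k}(v,a_1,\dots,a_k)T^\beta.\]

\paragraph{The flat frame.} The elements $q^\beta:=e^{\langle\partial\beta,x\rangle}T^\beta$ are $\nabla$-flat. We define $C[[q]]$ in the same way as $C[[T]]$, and ``modulo $q$'' will mean modulo terms with $\beta\neq0$. Set
\[\fm_k^{\zeta_0,\dots,\zeta_k}:=\sum_\beta m_{k,\beta}^{-\zeta_0,\dots,-\zeta_k}\,q^\beta\qquad(\zeta_j\in V).\]
Label the object $(L_p,\alpha)$ by the point $\zeta=p-\alpha\in X$, and identify its morphism spaces with $A[[q]]$ by flat extension, $T^\beta\mapsto e^{-\langle\partial\beta,p\rangle}q^\beta$.

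\begin{lemma}\label{lem:frame}
The algebra $\cO^\hol$ is the Dolbeault algebra $\Omega^{0,*}(X)[[q]]$, and $W(z)=\sum_\beta n_\beta e^{-\langle\partial\beta,z\rangle}q^\beta$. The object $\zeta$ has potential $W(\zeta)$, and the operations of $\Fuk^\pi(M)$ are the $\fm_k^{\zeta_0,\dots,\zeta_k}$. The functor $\Psi$ sends $\zeta$ to $\cO^\hol\otimes A$ with differential $\db+Q_\zeta$, where $Q_\zeta=\fm_1^{z,\zeta}$, and
\begin{equation}\label{eq:functor}
\Psi_k(a_1,\dots,a_k)(v)=(-1)^{|v|(\|a_1\|+\dots+\|a_k\|)}\,\fm_{k+1}^{z,\zeta_0,\dots,\zeta_k}(v,a_1,\dots,a_k).
\end{equation}
\end{lemma}

\proof As the $q^\beta$ are flat, the differential of $\cO^\hol$ becomes $\db$ when we write $d\bar z_i$ for $2\,dx_i$. By~\eqref{eq:shift},
\[\sum_\beta m_{k,\beta}^{b_0,\dots,b_k}T^\beta=\fm_k^{x-b_0,\dots,x-b_k},\qquad \fm_0^z=\sum_\beta n_\beta e^{-\langle\partial\beta,z\rangle}q^\beta\,\bone.\]
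Now substitute $x-\tau=z$ and $x-\theta=\zeta$, and for the Fukaya category take $x=p$ and $b_j=\alpha_j$. The sign in~\eqref{eq:functor} is the Koszul sign of Appendix~\ref{app:signs}. \done

\noindent From (F2) we read off the three identities on which the proof rests:
\begin{equation}\label{eq:three}
\fm_1^{\zeta,\zeta'}\equiv(\zeta-\zeta')\wedge\ \text{ modulo }q,\qquad Q_\zeta(\bone)=z-\zeta,\qquad \Psi_1(a)(\bone)=a.
\end{equation}
The last two are exact, because disks do not contribute when $\bone$ is an input.

\paragraph{The target category.} We need only the following objects of $\tw(\cO^\hol)$. A \emph{matrix factorization} of internal curvature $\lambda\in\C[[q]]$ is a finite dimensional $\Z/2$-graded vector space $F$ with an odd holomorphic operator $Q_F\in(\cO(X)\otimes\End_\C F)[[q]]$ such that $Q_F^2=\lambda-W$. There are no morphisms between objects of different internal curvature. For equal internal curvature,
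\[\Hom(F,F')=\big(\Omega^{0,*}(X)\otimes\Hom_\C(F,F')\big)[[q]],\qquad D\phi=\db\phi+Q_{F'}\phi-(-1)^{|\phi|}\phi\,Q_F.\]
The \emph{fiber} $F_\zeta$ is $F[[q]]$ with the operator $Q_F(\zeta)$. It is a complex when $W(\zeta)=\lambda$.

By Appendix~\ref{app:signs}, $\Psi(\zeta)=(A,Q_\zeta)$ is a matrix factorization of internal curvature $W(\zeta)$. By definition,
\begin{equation}\label{eq:fiber}
\Psi(\zeta')_\zeta=\big(A[[q]],\fm_1^{\zeta,\zeta'}\big).
\end{equation}

\section{Full faithfulness and Cartan's formula}\label{sec:proof}

\paragraph{Contracting differential forms.} Let $X\subset\C^n$ be any open set and let $\zeta\in X$. Put $w=z-\zeta$ and $E=\sum_i w_i\,\partial/\partial z_i$. On the algebra $\Omega(X)$ of all smooth complex forms consider the odd derivation
\[\delta=\db+\iota_E.\]
It squares to zero because $E$ is holomorphic. We give a form of type $(k,r)$ the \emph{degree} $r-k$, so that $\delta$ has degree one. Let $\Omega_\zeta\subset\Omega(X)$ consist of the forms whose $0$-form component vanishes at $\zeta$. This is a subcomplex, since $E$ vanishes at $\zeta$.

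\begin{lemma}\label{lem:cartan}
The complex $(\Omega_\zeta,\delta)$ has a contraction of degree $-1$.
\end{lemma}

\proof Suppose first that $X$ is convex. The conjugate operator $\delta'=\partial+\iota_{\bar E}$ has degree $-1$ and preserves $\Omega_\zeta$. Since $[\db,\iota_E]=[\partial,\iota_{\bar E}]=0$, Cartan's formula gives
\[[\delta,\delta']=[\db,\iota_{\bar E}]+[\partial,\iota_E]=[d,\iota_{E+\bar E}]=\Lie_{E+\bar E}.\]
Here $E+\bar E$ is the real radial vector field centered at $\zeta$. Let $\rho_t(z)=\zeta+tw$. Then $t\frac{d}{dt}\rho_t^*=\rho_t^*\Lie_{E+\bar E}=\Lie_{E+\bar E}\rho_t^*$. For $\eta\in\Omega_\zeta$ we have $\rho_0^*\eta=0$, so $\rho_t^*\eta/t$ is smooth on $[0,1]\times X$. Hence $\Lie_{E+\bar E}$ is invertible on $\Omega_\zeta$, with inverse
\[I\eta=\int_0^1\rho_t^*\eta\,\frac{dt}{t}.\]
The operator $I$ has degree zero. It commutes with $\delta$ because its inverse $[\delta,\delta']$ does. So $\delta'I$ is a contraction.

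For general $X$, let $h_B$ be this contraction on a ball $B\subset X$ around $\zeta$. Choose $\chi\in C_c^\infty(B)$ equal to $1$ near $\zeta$. Then $S=1-[\delta,\chi h_B]$ is a chain map on $\Omega_\zeta$, and each $S\eta$ vanishes near $\zeta$. Let $\sigma=\sum_i\bar w_i\,dz_i$. The $\delta$-closed form $\delta\sigma=|w|^2+\sum_i d\bar z_i\wedge dz_i$ is invertible away from $\zeta$. There the form $s=\sigma\wedge(\delta\sigma)^{-1}$ has degree $-1$ and satisfies $\delta s=1$. So $[\delta,s\wedge S]=S$, and $\chi h_B+s\wedge S$ is a contraction. \done

\paragraph{Deforming a contraction.} The disks are handled by the following standard fact.

\begin{lemma}\label{lem:series}
Let $(C,\delta)$ be a bounded $\Z$-graded complex with a contraction $h$ of degree $-1$. Let $D=\sum_\beta D_\beta q^\beta$ be an operator on $C[[q]]$ such that $D^2=0$ and $D_0-\delta$ does not raise degree. Then $(C[[q]],D)$ is contractible.
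\end{lemma}

\proof Write $Dh+hD=1+N$. Modulo $q$ the operator $N$ strictly lowers degree, so some power of $N$ vanishes modulo $q$. Thus only finitely many terms of $\sum_j(-N)^j$ contribute to each $q^\beta$, and this series inverts $1+N$. Since $D^2=0$, the operator $1+N$ commutes with $D$. Therefore $h(1+N)^{-1}$ is a contraction. \done

\paragraph{Evaluation on the unit.} Let $\zeta\in X=TU$, and let $F$ be a matrix factorization of internal curvature $W(\zeta)$. Define
\[\ev:\Hom(\Psi(\zeta),F)\to F_\zeta\]
by sending $\phi$ to the value at $\zeta$ of the $0$-form component of $\phi(\bone)$.

\begin{proposition}\label{prop:ev}
The map $\ev$ is a surjective chain map with contractible kernel.
\end{proposition}

\proof Surjectivity is clear. We have $(D\phi)(\bone)=\db\phi(\bone)+Q_F\phi(\bone)\pm\phi(Q_\zeta\bone)$. The first term has no $0$-form component, and the last vanishes at $\zeta$ by~\eqref{eq:three}. So $\ev$ is a chain map.

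The dual of $\bigwedge^kV$ is the space of constant $(k,0)$-forms on $X\subset V$. This gives an identification
\[\Hom(\Psi(\zeta),F)=(\Omega(X)\otimes F)[[q]].\]
Explicitly, for $\eta\in\Omega^{0,*}(X)$, a constant $(k,0)$-form $\xi$, and $f\in F$, the element $(\eta\wedge\xi)\otimes f$ corresponds to $\eta\otimes\phi_{\xi,f}$, where
\[\phi_{\xi,f}(a)=(-1)^{k|f|+k(k-1)/2}\,\xi(a)f.\]
The kernel of $\ev$ becomes $(\Omega_\zeta\otimes F)[[q]]$. We grade $\Omega_\zeta\otimes F$ by the degree of the first factor.

By~\eqref{eq:three}, $Q_\zeta\equiv w\wedge$ modulo $q$. The transpose of $w\wedge$ is $\iota_E$; with the signs above,
\[-(-1)^{k+|f|}\,\phi_{\xi,f}\circ(w\wedge)=\phi_{\iota_E\xi,f}.\]
So modulo $q$ the differential $D$ is the sum of $\delta$ and composition with $Q_F$. The latter preserves the type of a form. Lemmas~\ref{lem:cartan} and~\ref{lem:series} now show that the kernel is contractible. \done

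\paragraph{Proof of Theorem~\ref{thm:main}.} Let $\zeta,\zeta'\in X$. If $W(\zeta)\neq W(\zeta')$, both morphism complexes are zero. Otherwise Proposition~\ref{prop:ev} and~\eqref{eq:fiber} give a quasi-isomorphism
\[\ev:\Hom(\Psi(\zeta),\Psi(\zeta'))\to\big(A[[q]],\fm_1^{\zeta,\zeta'}\big).\]
If the two objects lie on the same fiber, the right side is their morphism complex in $\Fuk^\pi(M)$. By~\eqref{eq:three} we have $\ev\circ\Psi_1=\id$, so $\Psi_1$ is a quasi-isomorphism.

If they lie on different fibers, their morphism complex in $\Fuk^\pi(M)$ is zero, and we must show that the right side is acyclic. Choose $\xi\in V^*$ with $\xi(\zeta-\zeta')=1$. Then $\iota_\xi$ is a contraction of $(A,(\zeta-\zeta')\wedge)$, and Lemma~\ref{lem:series} applies by~\eqref{eq:three}. \done

\remark The substitution in Lemma~\ref{lem:frame} also shows that the morphism complex between $P(\zeta)$ and $P(\zeta')$ is the de Rham complex of $U$ with constant coefficients in $(A[[q]],\fm_1^{\zeta,\zeta'})$. The functor $P$ is the inclusion of constants. So for contractible $U$ the Poincar\'e lemma shows that $P$ is fully faithful, and hence so is $\Phi^\tau$ on the image of $P$.

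\remark If $\zeta\notin X$, then multiplication by $s$ contracts all of $\Omega(X)$. The proof of Proposition~\ref{prop:ev} then shows that $\Hom(\Psi(\zeta),F)$ is contractible. This is used only in the next section.

\section{The toric case}\label{sec:toric}

\paragraph{Proof of Theorem~\ref{thm:toric}: full faithfulness.} We use the standard complex structure on $M$, as in~\cite[Section 6]{Tu}. The action of $(\C^*)^n$ identifies the moduli spaces of disks for all fibers over $\Delta^\interior$, and (A1) holds by~\cite[Section 4]{FOOOtoric}. So Theorem~\ref{thm:main} applies with $U=\Delta^\interior$.

Suppose that $M$ is Fano. The class of a holomorphic disk is a sum of basic classes of Maslov index two, of which there are finitely many~\cite{CO}, and the anticanonical bundle is ample. Hence every nonzero $\beta\in G$ has $\mu(\beta)\geq2$, and each value of $\mu$ is taken finitely often. For degree reasons each $\fm_k$ is then a finite sum over $\beta$. So we may set $T=e^{-1}$, that is, $q^\beta=e^{-\int_\beta\omega}$.

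The terms of $\fm_1$ with $\beta\neq0$ lower the degree in $A$. In Proposition~\ref{prop:ev} their transposes therefore raise $k$ and lower the degree $r-k$. Thus in both uses of Lemma~\ref{lem:series} the whole operator $D-\delta$ does not raise degree. The lemma applies with $G=\{0\}$, and Proposition~\ref{prop:ev} and Theorem~\ref{thm:main} hold over $\C$. \done

\paragraph{Proof of Theorem~\ref{thm:toric}: generation.} We work over $\C$, in the homotopy category of objects with the same internal curvature $\lambda$ as $F$. Morphism spaces between the $\Psi(\zeta)$ are finite dimensional, and this property passes to cones and summands. This proves one implication.

Conversely, suppose that $H^*\End(F)$ is finite dimensional. Then there are monic polynomials $f_i$ such that $f_i(z_i)\id_F$ is exact. Let $K(g)$ be the two-term complex given by multiplication by $g$. The object $K(f_1)\otimes\dots\otimes K(f_n)\otimes F$ is homotopy equivalent to a sum of shifts of $F$. By the octahedral axiom, $K(gg')$ is an extension of $K(g)$ and $K(g')$. Factoring the $f_i$, we see that $F$ is split generated by objects $K_\zeta\otimes F$, where $\zeta\in V$ and $K_\zeta=(A,(z-\zeta)\wedge)$.

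Now $K_\zeta$ is what $\Psi(\zeta)$ becomes when there are no disks. Let $F'$ be a matrix factorization of internal curvature $\lambda$, and apply Proposition~\ref{prop:ev} to $K_\zeta$ and the complex $\Hom_\C(F,F')$. For $\zeta\in X$ we get an isomorphism, natural in $F'$,
\[H^*\Hom(K_\zeta\otimes F,F')\cong H^*\Hom_{\C}(F_\zeta,F'_\zeta).\]
For $\zeta\notin X$ the left side is zero by the last remark of Section~\ref{sec:proof}. If $\zeta\in X$ and $W(\zeta)\neq\lambda$, the right side is zero, because composition with $Q_{F'}(\zeta)$ is a null-homotopy of the scalar $2(\lambda-W(\zeta))$. In both cases $K_\zeta\otimes F\simeq0$.

In the remaining case the right side is $\Hom_\C(H^*F_\zeta,H^*F'_\zeta)$. By Proposition~\ref{prop:ev} this is naturally isomorphic to $H^*\Hom(H^*F_\zeta\otimes\Psi(\zeta),F')$. The Yoneda lemma gives $K_\zeta\otimes F\simeq H^*F_\zeta\otimes\Psi(\zeta)$, which is a finite sum of shifts of $\Psi(\zeta)$. \done

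\paragraph{An object that is not generated.} For $M=\C P^1$, in the coordinate of~\cite[Section 6]{Tu}, the mirror is the strip $0<x<1$ with $W=e^{-z}+e^{z-1}$. Put $\lambda=2e^{-1/2}$ and $f=e^{-z/2}-e^{(z-1)/2}$, so that $W-\lambda=f^2$. Then
\[Q_F=\begin{pmatrix}0&f\\-f&0\end{pmatrix}\]
defines a matrix factorization $F$ of internal curvature $\lambda$. It vanishes at all points of $\frac12+2\pi\sqrt{-1}\,\Z$, and hence so does the $0$-form component of every exact endomorphism. The classes of $z^j\id_F$, $j\geq0$, are therefore linearly independent. So $F$ is not split generated by the image of $\Psi$.

\appendix
\section{Signs and the functor equations}\label{app:signs}

For a string $\ba=(a_1,\dots,a_k)$ put $\|\ba\|=\sum_i\|a_i\|$. The $A_\infty$ relations are
\[\sum_{\ba=\ba'\ba''\ba'''}(-1)^{\|\ba'\|}\,m(\ba',m(\ba''),\ba''')=0.\]
Elements $b\in V$ have $\|b\|=0$, so the operations $\fm$ satisfy the same relations, with the evident superscripts. We regard a differential graded category as an $A_\infty$ category by setting $m_1=D$ and $m_2(\phi,\psi)=(-1)^{|\phi|(|\psi|+1)}\psi\circ\phi$.

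Apply the relation to the inputs $(v,a_1,\dots,a_k)$, with superscripts $z,\zeta_0,\dots,\zeta_k$. Recall that $\fm_0^\zeta=W(\zeta)\bone$. For $k=0$, property (F2) turns the relation into
\[Q_\zeta^2+W(z)-W(\zeta)=0.\]
For $k\geq1$ the terms containing $\fm_0$ vanish by (F2). Write $\Psi(\ba)$ for the operator~\eqref{eq:functor}. It has degree $\|\ba\|+1$ modulo two, and for the empty string it is the appropriate $Q_{\zeta_j}$. After multiplication by $(-1)^{|v|\,\|\ba\|}$ the relation reads
\[\sum_{\ba=\ba'\ba''}(-1)^{(\|\ba'\|+1)\|\ba''\|}\,\Psi(\ba'')\circ\Psi(\ba')=\sum_{\substack{\ba=\ba'\ba''\ba'''\\ \ba''\neq\emptyset}}(-1)^{\|\ba'\|}\,\Psi(\ba',\fm(\ba''),\ba''').\]
Since $\Psi(\ba)$ is holomorphic in $z$, the two terms on the left in which $\ba'$ or $\ba''$ is empty add up to $D\Psi(\ba)$. The other terms on the left are $m_2(\Psi(\ba'),\Psi(\ba''))$. This is the $A_\infty$ functor equation. In particular $\Psi_1$ is a chain map.

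\end{document}
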